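# Shuffling Once: The Price of Reusing a Permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuffle-Once (SO) draws one random permutation of the data and cycles through it, whereas Random Reshuffling (RR) draws a new one in every epoch. For $n$ smooth, strongly convex losses, Mishchenko, Khaled and Richtárik proved a common bound for both methods, with a noise term $\gamma Ln$ times that of SGD. Here $\gamma$ is the stepsize and $L$ is the smoothness constant. For RR, the correct factor is now known to be $\min\{\gamma Ln,1\}$. We determine the correct factor for SO. Up to logarithms, it is
$$\min\{\gamma Ln,\ 1+\sqrt{\kappa/n}\}$$
for every $\gamma\le 1/L$, where $\kappa$ is the condition number. Thus one shuffle is nearly as good as reshuffling when $\kappa\le n$, but it can be worse than both RR and SGD by a factor of order $n$. We also show that a logarithmic loss is unavoidable even when $\kappa\le n$, and that strong convexity of the individual losses cannot be replaced by strong convexity of their average.

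## 1 Introduction

We consider the problem
$$\min_{x\in\mathbb R^d}\ f(x)=\frac1n\sum_{i=1}^n f_i(x),$$
in which every $f_i$ is $L$-smooth and $\mu$-strongly convex. Let $x_*$ be the minimizer, and set
$$\kappa=L/\mu,\qquad g_i=\nabla f_i(x_*),\qquad \sigma_*^2=\frac1n\sum_{i=1}^n\|g_i\|^2 .$$

### 1.1 Shuffling methods

An epoch with permutation $\pi=(\pi_0,\dots,\pi_{n-1})$ takes $x_t$ to $x_{t+1}$ through
$$x_t^0=x_t,\qquad x_t^{k+1}=x_t^k-\gamma\nabla f_{\pi_k}(x_t^k),\qquad x_{t+1}=x_t^n .$$
**RR** uses independent uniform permutations in different epochs. **SO** uses the same uniform permutation throughout. Theorem 1 and Proposition 1 of Mishchenko et al. (2020) give, for both methods and all $\gamma\le1/L$,
$$\mathbb E\|x_T-x_*\|^2\le(1-\gamma\mu)^{nT}\|x_0-x_*\|^2+\frac{\gamma Ln}{2}\cdot\frac{\gamma\sigma_*^2}{\mu}.\tag{1}$$
The noise term of SGD with replacement is of order $\gamma\sigma_*^2/\mu$ (Needell et al., 2014). At the tuned stepsize $\gamma\approx1/(\mu nT)$, the extra factor in (1) is about $\kappa/T$. The bound is therefore weaker than that of SGD unless one runs at least $\kappa$ epochs.

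### 1.2 Review of earlier work

The rate $1/(nT^2)$ for large $T$ is well understood. Upper bounds appear in Nagaraj et al. (2019), Ahn et al. (2020) and Liu and Zhou (2024). Lower bounds appear in Safran and Shamir (2020), Rajput et al. (2020) and Cha et al. (2023).

Large stepsizes were recently settled for RR. Liu (2026) proved matching bounds with noise term $\min\{\gamma Ln,1\}\gamma\sigma_*^2$ for the function value at the averaged iterate, and treated quadratic growth by restarts. Chen and Zhang (2026) and Liu, Guo and Han (2026) obtained last-iterate guarantees. These SGD-level bounds rely on the independence of an epoch's permutation from its starting point, which SO loses after one epoch.

For SO, the closest result is that of Safran and Shamir (2021). They showed that SO is no worse than SGD, up to logarithms, on quadratics with *commuting* Hessians. Kim et al. (2025) proved slow convergence for adversarial orders. Peng (2026) refuted a conjectured inequality between the expected matrix products of SO and RR. To our knowledge, it has been open whether (1) can be improved for SO on general strongly convex losses when $\gamma Ln\gg1$.

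## 2 Contributions

- **A better upper bound under the same assumptions.** For SO, we replace $\gamma Ln$ in (1) by $\min\{\gamma Ln,1+\sqrt{\kappa/n}\}$, up to logarithms (Theorem 1). The bound is for the last iterate and does not depend on the dimension.
- **A matching lower bound.** This factor is attained for all $n\ge2$, $\kappa\ge4$ and $\gamma\le1/L$ (Theorem 2). When the factor is large, the hard problem is quadratic, so commutativity is essential in the result of Safran and Shamir (2021).
- **Two strengthenings are false.** The logarithms cannot all be removed (Theorem 3). The bound also fails if only $f$ is strongly convex (Theorem 4).

**Table 1.** Noise term relative to SGD, ignoring constants and logarithms.

| Method | Factor | Citation |
|---|---|---|
| RR and SO | at most $\gamma Ln$ | Mishchenko et al. (2020) |
| RR | $\min\{\gamma Ln,1\}$, tight | Liu (2026) for function values; Proposition 1 for distances |
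| SO | $\min\{\gamma Ln,1+\sqrt{\kappa/n}\}$, tight | Theorems 1 and 2 |

## 3 Convergence theory

**Assumption 1.** Each $f_i$ is $L$-smooth and $\mu$-strongly convex, $n\ge2$, and $0<\gamma\le1/L$.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. In all proofs we take $x_*=0$. We use two standard consequences of Assumption 1. Each map $x\mapsto x-\gamma\nabla f_i(x)$ is $(1-\gamma\mu)$-Lipschitz, and
$$\langle\nabla f_i(x)-g_i,x\rangle\ge\max\Big\{\mu\|x\|^2,\ \tfrac1L\|\nabla f_i(x)-g_i\|^2\Big\}.\tag{2}$$

### 3.1 Main result: the variance of Shuffle-Once

Mishchenko et al. (2020) compare the iterates with an explicit approximate cycle. We work with the exact limit cycle, an object whose study for incremental methods goes back at least to Luo (1991).

**Definition 1 (Cycle variance).** Let $X(\pi)$ be the unique fixed point of an epoch with permutation $\pi$. For uniformly random $\pi$, set
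$$\sigma_{\rm Cycle}^2=\frac\mu\gamma\,\mathbb E\|X(\pi)-x_*\|^2 .$$

The iterates of SO satisfy
$$\|x_T-X(\pi)\|\le(1-\gamma\mu)^{nT}\|x_0-X(\pi)\|,\tag{3}$$
so $\gamma\sigma_{\rm Cycle}^2/\mu$ is exactly their limiting mean squared error.

**Theorem 1.** *Let Assumption 1 hold, and define*
$$\ell=\log_2(2+\gamma Ln),\qquad \Lambda=\ell^2\big(1+\sqrt{\kappa/n}\big)+\gamma L\,\ell^4 .$$
*Then $\sigma_{\rm Cycle}^2\lesssim\min\{\gamma Ln,\Lambda\}\,\sigma_*^2$. Consequently, for an absolute constant $C$ and all $T$, SO satisfies*
$$\mathbb E\|x_T-x_*\|^2\le2(1-\gamma\mu)^{2nT}\|x_0-x_*\|^2+C\min\{\gamma Ln,\Lambda\}\,\frac{\gamma\sigma_*^2}{\mu}.$$

The point $X(\pi)$ may depend strongly on the whole permutation. However, its size is governed by its correlation with the single vector $g_{\pi_0}$. We smooth $X$ using the random transposition walk (Diaconis and Shahshahani, 1981). This only halves the correlation, and it makes the effect of a swap controllable.

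**Proof.** By (3), $\|x_T\|\le(1-\gamma\mu)^{nT}\|x_0\|+2\|X(\pi)\|$, so the second claim follows from the first. Letting $T\to\infty$ in (1) gives $\sigma_{\rm Cycle}^2\le\gamma Ln\sigma_*^2/2$. Since $\Lambda\ge1$, it remains to show $\sigma_{\rm Cycle}^2\lesssim\Lambda\sigma_*^2$ when $\gamma Ln\ge1$.

Index positions by $\mathbb Z_n$. We work in the Hilbert space of $\mathbb R^d$-valued functions of $\pi$, with inner product $\mathbb E\langle Z(\pi),Z'(\pi)\rangle$. A permutation $\rho$ of the positions acts by the isometry $(P_\rho Z)(\pi)=Z(\pi\circ\rho)$, and $P_\rho P_{\rho'}=P_{\rho\rho'}$. Write $P_{ab}$ for the operator of the transposition $(a\,b)$, with $P_{aa}=I$. Write $U$ for the operator of the shift $k\mapsto k+1$.

*Step 1: energy balance.* Define
$$g(\pi)=g_{\pi_0},\qquad G(\pi)=\nabla f_{\pi_0}(X(\pi))-g_{\pi_0},\qquad Q=\langle G,X\rangle .$$
Then $\|g\|=\sigma_*$. By (2), $\|X\|^2\le Q/\mu$ and $\|G\|^2\le LQ$. It therefore suffices to prove $Q\lesssim\Lambda\gamma\sigma_*^2$.

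One step from $X(\pi)$ leads to the fixed point of the shifted order, so
$$X-UX=\gamma(g+G).\tag{4}$$
Since $\|UX\|=\|X\|$, we get $\langle g+G,X\rangle=\frac\gamma2\|g+G\|^2\le\frac32\gamma\sigma_*^2+\frac34Q$. Hence
$$Q\le4|\langle g,X\rangle|+6\gamma\sigma_*^2.\tag{5}$$

*Step 2: smoothing.* Let
$$\Delta=\frac1n\sum_{a<b}(I-P_{ab}),\qquad S=(I+\Delta)^{-1},\qquad Y=SX .$$
The operator $\Delta$ is positive semidefinite. It commutes with every $P_\rho$, because the transpositions form a conjugacy class. From $\sum_ig_i=0$ we obtain $\sum_bP_{0b}g=\sum_kU^kg=0$ and $\Delta g=g$.

Define a map into the $n$-fold direct sum of our Hilbert space by
$$\mathcal DZ=n^{-1/2}\big((I-P_{0b})SZ\big)_{b\in\mathbb Z_n}.$$
Conjugation by $U^k$ gives $\|\mathcal DU^kZ\|^2=\frac1n\sum_b\|(I-P_{-k,b})SZ\|^2$. Summing over $k$,
$$\sum_{k\in\mathbb Z_n}\|\mathcal DU^kZ\|^2=4\langle SZ,\Delta SZ\rangle\le\min\{\|Z\|^2,\ 4\langle Z,SZ\rangle\}.\tag{6}$$
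The inequality holds because $4s/(1+s)^2\le\min\{1,4/(1+s)\}$ for $s\ge0$.

Set
$$a_k=\mathcal DU^kX,\qquad \bar a=\frac1n\sum_ka_k,\qquad \omega=\max_k\|a_k-\bar a\|,\qquad \alpha=\max_k\|a_k\| .$$
By (6), $\|\bar a\|^2\le\|X\|^2/n$, so
$$\alpha\le\omega+\sqrt{Q/(\mu n)}.\tag{7}$$
Let $\tilde g=n^{-1/2}(g,\dots,g)$. Since $\sum_bP_{0b}g=0$, we have $\langle g,U^kY\rangle=\langle\tilde g,a_k\rangle$. These numbers sum to zero over $k$, so $\langle\tilde g,\bar a\rangle=0$ and
$$|\langle g,U^kY\rangle|\le\sigma_*\omega\quad\text{for all }k.\tag{8}$$
Also $\langle g,X\rangle=\langle(I+\Delta)g,Y\rangle=2\langle g,Y\rangle$. Thus (5) yields
$$Q\le8\sigma_*\omega+6\gamma\sigma_*^2.\tag{9}$$

*Step 3: convexity and a maximum principle.* Suppose that $\rho(0)=0$. The functions $\tilde f_i=f_i-\langle g_i,\cdot\rangle$ are convex, so
$$\tilde f_{\pi_0}(X(\pi\circ\rho))\ge\tilde f_{\pi_0}(X(\pi))+\langle G(\pi),X(\pi\circ\rho)-X(\pi)\rangle .$$
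The two function values have equal expectations, because $\pi\circ\rho$ is uniform and starts with $\pi_0$. Therefore $\langle G,P_\rho X\rangle\le Q$.

We transfer this inequality to $Y$. Put $\phi(\rho)=\langle G,P_\rho Y\rangle$, and let $\rho$ maximize $\phi$ among permutations that fix $0$. Since $X=Y+\Delta Y$,
$$Q\ge\langle G,P_\rho X\rangle=\phi(\rho)+\frac1n\sum_{a<b}\big[\phi(\rho)-\phi(\rho\circ(a\,b))\big].$$
The terms with $a,b\ne0$ are nonnegative. The remaining terms contribute at least $-\|G\|\frac1n\sum_b\|(I-P_{0b})Y\|\ge-\alpha\|G\|$. Thus $\phi\le Q+\alpha\|G\|$ on permutations that fix $0$.

Any other permutation fixes $0$ after composition on the right with some $(0\,b)$. For $j\notin\{0,b\}$, the identity $(0\,b)=(0\,j)(b\,j)(0\,j)$ gives
$$\|(I-P_{0b})Y\|\le2\|(I-P_{0j})Y\|+\|(I-P_{bj})Y\| .$$
This inequality is trivial for $j\in\{0,b\}$. Averaging over $j$ bounds its left side by $3\alpha$. Hence $\phi(\rho)\le Q+4\alpha\|G\|$ for *every* $\rho$. Together with (8), this shows
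$$\langle g+G,U^kY\rangle\le B:=Q+4\alpha\sqrt{LQ}+\sigma_*\omega\quad\text{for all }k.\tag{10}$$

*Step 4: increments.* Apply (6) to $Z=X-U^hX$. Since $S$ is symmetric and commutes with $U$, we have $\langle Z,SZ\rangle=2\langle X-U^hX,Y\rangle$. Then (4) and (10) give
$$\sum_k\|a_k-a_{k+h}\|^2\le8\langle X-U^hX,Y\rangle=8\gamma\sum_{j=0}^{h-1}\langle g+G,U^{-j}Y\rangle\le8\gamma hB.\tag{11}$$
The right side is linear in $h$, whereas the triangle inequality would give $h^2$. As a result, each dyadic scale contributes only $O(\sqrt{\gamma B})$ to $\omega$. Appendix A sums these contributions and completes the proof. ∎

### 3.2 Lower bounds and optimal rates

We first record the benchmark for RR in the same error measure. It is the squared-distance counterpart of the function-value bounds of Liu (2026).

**Proposition 1.** *(a) Under Assumption 1, RR satisfies*
$$\mathbb E\|x_T-x_*\|^2\le(1-\gamma\mu/4)^{nT}\|x_0-x_*\|^2+100\min\{\gamma Ln,1\}\frac{\gamma\sigma_*^2}{\mu}.$$
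*(b) For any $n\ge2$, $L\ge4\mu$ and $\sigma_*>0$, there are $L$-smooth, $\mu$-strongly convex losses with the following property. For $x_0=x_*$, any $\gamma\le1/L$, any sequence of permutations and any $T\ge1/(\gamma\mu n)$,*
$$\|x_T-x_*\|^2\gtrsim\min\{\gamma Ln,1\}\frac{\gamma\sigma_*^2}{\mu}.$$

The additional term $\sqrt{\kappa/n}$ in Theorem 1 is a real cost of reusing the permutation.

**Theorem 2.** *For any $n\ge2$, $L\ge4\mu$, $\sigma_*>0$ and $0<\gamma_0\le1/L$, there are $L$-smooth, $\mu$-strongly convex losses in dimension at most $n^2$ with the following property. For $x_0=x_*$, any $\gamma\in[\gamma_0,1/L]$, any permutation and any $T\ge1/(\gamma\mu n)$, SO satisfies*
$$\|x_T-x_*\|^2\gtrsim\min\Big\{\gamma_0Ln,\ 1+\sqrt{\kappa/n}\Big\}\frac{\gamma_0\sigma_*^2}{\mu}.$$
*If $\min\{\gamma_0Ln,\sqrt{\kappa/n}\}\ge128$, the losses are quadratic.*

**Corollary 1.** *Let $\sigma_*>0$ and define*
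$$\mathcal R_T=\frac{\sigma_*^2}{\mu^2nT}\min\Big\{\frac\kappa T,\ 1+\sqrt{\frac\kappa n}\Big\}.$$
*With a suitable constant stepsize, SO satisfies*
$$\mathbb E\|x_T-x_*\|^2\le2e^{-2nT/\kappa}\|x_0-x_*\|^2+\tilde{\mathcal O}(\mathcal R_T),$$
*where $\tilde{\mathcal O}$ hides logarithms. Conversely, if $4\le\kappa\le nT$, there is one problem with $\|x_0-x_*\|=\sigma_*/\mu$ on which every constant stepsize $\gamma\le1/L$ gives $\|x_T-x_*\|^2\gtrsim\mathcal R_T$.*

**Comparison with RR and SGD.** If $T\le\kappa\le n$, Corollary 1 improves the tuned form of (1) by a factor of $\kappa/T$, up to logarithms. In this range SO matches both RR and SGD. If $\kappa\gg n$ and $\gamma Ln\gg1$, SO is worse than both in the worst case. For $\gamma\asymp1/L$ and $\kappa\ge n^3$, its noise term is larger by a factor of order $n$.

### 3.3 Limits to further improvement

One might hope that Theorem 1 holds with $\Lambda=1+\sqrt{\kappa/n}$. Then SO would be within a constant factor of SGD whenever $\kappa\le n$. This is false.

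**Theorem 3.** *There is a sequence of problems and stepsizes satisfying Assumption 1, with $\kappa\le n$ and $\ell\to\infty$, along which $\sigma_{\rm Cycle}^2\gtrsim\ell^{2/3}\sigma_*^2$.*

We do not determine the exact power of the logarithm. For $\kappa\le n$, the lower exponent is $2/3$. The upper exponent is $2$ if $\gamma L\le\ell^{-2}$, and at most $4$ otherwise.

When only $f$ is strongly convex, Theorem 2 of Mishchenko et al. (2020) gives the noise term $\gamma^2\kappa n\sigma_*^2$ for $\gamma\le1/(\sqrt2Ln)$. For SO, this stepsize restriction is necessary up to a constant.

**Theorem 4.** *Let $\kappa\ge4n$ and $128/(Ln)\le\gamma\le1/L$. There are convex $L$-smooth quadratics with a $\mu$-strongly convex average and $\sigma_*>0$ such that, for every starting point and permutation, SO satisfies*
$$\lim_{T\to\infty}\|x_T-x_*\|^2\gtrsim(\gamma Ln)^2\cdot\gamma^2\kappa n\sigma_*^2 .$$

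# Appendix

## A Remainder of the proof of Theorem 1

**Lemma 1.** *If $\gamma Ln\ge1$, then $\omega\lesssim\gamma\sigma_*+\ell\sqrt{\gamma B}$.*

**Proof.** We use dyadic chaining, as in the Rademacher–Menshov inequality. Fix $k$ and let $m_h=\frac1h\sum_{j=0}^{h-1}a_{k+j}$. Let $h_0=\lceil1/(\gamma L)\rceil\le n$.

*The smallest scale.* By (4),
$$a_k-a_{k+j}=\gamma\sum_{i=k}^{k+j-1}\mathcal DU^i(g+G).$$
Let $j\le n$. The operator $(I-P_{0b})S$ sends $\sum_{i=k}^{k+j-1}U^ig$ either to $0$ or to $\pm\frac12(g_{\pi_0}-g_{\pi_b})$. So the terms in $g$ have total norm at most $\gamma\sigma_*$. By Cauchy–Schwarz and (6), the terms in $G$ have total norm at most $\gamma\sqrt j\|G\|$. For $j<h_0$, the latter is at most $\sqrt{\gamma Q}$. Hence
$$\|a_k-m_{h_0}\|\le\gamma\sigma_*+\sqrt{\gamma B}.$$

*Intermediate scales.* For $2h\le n$, Cauchy–Schwarz and (11) give
$$\|m_h-m_{2h}\|=\frac1{2h}\Big\|\sum_{j=0}^{h-1}(a_{k+j}-a_{k+j+h})\Big\|\le\sqrt{2\gamma B}.$$

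*The largest scale.* For $n/2<h\le n$, (11) gives
$$\|m_h-\bar a\|^2\le\frac1h\sum_j\|a_j-\bar a\|^2=\frac1{2nh}\sum_{s=0}^{n-1}\sum_j\|a_j-a_{j+s}\|^2\le4\gamma B .$$

At most $\log_2(\gamma Ln)$ doublings take $h_0$ into $(n/2,n]$. Adding the estimates proves the lemma. ∎

By (7) and (10),
$$B\le Q\big(1+4\sqrt{\kappa/n}\big)+\big(\sigma_*+4\sqrt{LQ}\big)\omega .$$
Insert this into the square of Lemma 1, and absorb the terms linear in $\omega$ by Young's inequality:
$$\omega^2\lesssim\ell^4\gamma^2\sigma_*^2+\ell^2\gamma Q\big(1+\sqrt{\kappa/n}\big)+\ell^4\gamma^2LQ=\ell^4\gamma^2\sigma_*^2+\Lambda\gamma Q .$$
Now (9) gives $Q\lesssim\ell^2\gamma\sigma_*^2+\sigma_*\sqrt{\Lambda\gamma Q}$. Therefore $Q\lesssim\Lambda\gamma\sigma_*^2$. ∎

## B Proof of Proposition 1

### B.1 Upper bound

We use the swap coupling of Nagaraj et al. (2019). Fix an epoch with iterates $x^k$, and put
$$G_k=\nabla f_{\pi_k}(x^k)-g_{\pi_k},\qquad s_k^2=\mathbb E\|G_k\|^2,\qquad r_k=\mathbb E\|x^k\|^2,\qquad q=1-\gamma\mu/4 .$$
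Let $x^{k,j}$ be the $k$th iterate when $\pi_j$ and $\pi_k$ are exchanged. Since $\pi$ is independent of $x^0$,
$$\sum_j\mathbb E\langle g_{\pi_k},x^{k,j}\rangle=\sum_j\mathbb E\langle g_{\pi_j},x^k\rangle=0 .$$
For $j\ge k$ we have $x^{k,j}=x^k$. For $j<k$, the first $k$ steps of the two runs use different losses only at step $j$. By contraction,
$$(\mathbb E\|x^k-x^{k,j}\|^2)^{1/2}\le2\gamma(\sigma_*+s_j)q^{k-1-j}.$$
Also, (2) gives $2\gamma\,\mathbb E\langle G_k,x^k\rangle\ge\frac14\gamma\mu r_k+\frac74\gamma^2s_k^2$. Expanding one step, we obtain
$$r_{k+1}\le qr_k-\tfrac74\gamma^2s_k^2+\gamma^2(\sigma_*+s_k)^2+\frac{4\gamma^2\sigma_*}{n}\sum_{j<k}q^{k-1-j}(\sigma_*+s_j).$$
Multiply by $q^{n-1-k}$, sum over $k$, and use $q^{-1}\le4/3$:
$$r_n\le q^nr_0+\gamma^2\sum_{k=0}^{n-1}q^{n-1-k}\Big[-\tfrac74s_k^2+(\sigma_*+s_k)^2+\tfrac{16}3\sigma_*(\sigma_*+s_k)\Big].$$
The bracket is at most $25\sigma_*^2$. Iterating over epochs gives the noise term $100\gamma\sigma_*^2/\mu$. Combining this with (1) proves part (a). ∎

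### B.2 Lower bound

As in Rajput et al. (2020), one-sided curvature turns noise into drift. Here the drift is sent into a weakly curved coordinate. In $\mathbb R^n$, let
$$g_i=\sigma_*\sqrt{\tfrac n{n-1}}\Big(e_i-\tfrac1n\mathbf 1\Big).\tag{12}$$
A sum of $h\le n/2$ distinct vectors $g_i$ has squared norm $\sigma_*^2h(n-h)/(n-1)\ge\sigma_*^2h/2$.

Choose $\theta\in(0,\pi/4]$ with $\sin^2\theta=2/\kappa$. Let $\mathcal K=\{(z,y)\in\mathbb R^n\times\mathbb R:\|z\|\cos\theta\le y\sin\theta\}$, and set
$$f_i(z,y)=\frac\mu2(\|z\|^2+y^2)+\frac L4\operatorname{dist}^2((z,y),\mathcal K)+\langle g_i,z\rangle .$$
These losses satisfy Assumption 1 and have $x_*=0$. For $y\ge0$, the distance equals $(\|z\|\cos\theta-y\sin\theta)_+$.

Number all iterates consecutively by $k=0,\dots,K=nT$. By induction $y_k\ge0$, and for some $\beta_k\in[0,\gamma L]$,
$$z_{k+1}=(1-\beta_k)z_k-\gamma g_{i_k},\qquad y_{k+1}\ge(1-2\gamma\mu)y_k+\tfrac12\gamma\sqrt{L\mu}\,\|z_k\| .$$

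Let $h=\min\{\lfloor n/2\rfloor,\lfloor1/(\gamma L)\rfloor\}$ and $N=\lfloor1/(\gamma\mu)\rfloor$, so that $4\le4h\le N\le K$. If steps $k,\dots,k+h-1$ lie in one epoch, then
$$\gamma\sigma_*\sqrt{h/2}\le\|z_k\|+\|z_{k+h}\|+\gamma L\sum_{j=k}^{k+h-1}\|z_j\| .$$
Counting down from $K-h$, runs of $n-h+1$ such indices $k$ alternate with runs of $h-1$ others. So at least $(N-h-1)/2\ge N/4$ of them lie in $[K-N,K-h-1]$. Summing over these gives
$$3\sum_{k=K-N}^{K-1}\|z_k\|\ge\frac N4\gamma\sigma_*\sqrt{h/2}.$$
Since $(1-2\gamma\mu)^N\ge1/16$, we get $y_K\gtrsim\gamma\sigma_*\sqrt{\kappa h}$. Finally, $h\asymp\min\{n,1/(\gamma L)\}$, which proves part (b). ∎

## C Proofs for the quadratic lower bounds

### C.1 A quadratic with one coordinate per pair

Our example is invariant under relabeling, so a random order is as bad as any other. Sun and Ye (2021) used a permutation-invariant quadratic to prove slow convergence of cyclic coordinate descent.

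Index the losses by $\mathbb Z_n$. Let $x=(z,c)$, where $z\in\mathbb R^n$ and $c$ has one coordinate $c_{ij}=c_{ji}$ for each unordered pair $i\ne j$. For $\delta\in(0,1]$, $\nu\in[0,L/4]$ and the vectors (12), define
$$f_i(x)=\frac L8\sum_{j\ne i}(z_j-\delta c_{ij})^2+\frac\nu2\|x\|^2+\langle g_i,z\rangle.\tag{13}$$
The Hessian $H_i$ of the first term satisfies $0\preceq H_i\preceq\frac L2I$. The origin minimizes $f$.

By symmetry, it suffices to consider the order $0,1,\dots,n-1$. Let $\Pi$ be the isometry that relabels each index $j$ as $j+1$. Whenever the limit cycle is unique, its initial point satisfies
$$\Pi X=(I-\gamma H_0-\gamma\nu I)X-\gamma(g_0,0).\tag{14}$$

**Lemma 2.** *Let $b=\gamma L/4\le1/4$ and $1/b\le h\le n/32$. Every solution of (14) satisfies*
$$\|X\|\gtrsim\sigma_*\Big(\frac{\delta}{\gamma b\sqrt{nh^3}}+\frac{\nu\sqrt{nh}}\delta\Big)^{-1}.$$

**Proof.** For a test vector $W=(w,\Gamma)$, put $E=(I-\gamma H_0-\Pi^{-1})W$. Pairing (14) with $W$ gives
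$$\gamma\langle w,g_0\rangle=\langle E-\gamma\nu W,X\rangle\le(\|E\|+\gamma\nu\|W\|)\|X\|.\tag{15}$$
We construct $W$ so that $E$ is small.

*The part $w$.* Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$. Let $\varphi(l)=\chi(l/h)$. With forward and backward differences $\partial_+$ and $\partial_-$, define the commuting operators
$$\mathcal A=1+\partial_+/b,\qquad \mathcal B=1-(1-b\delta^2)\partial_-/b .$$
For $l\ge0$, set $w(l)=\mathcal B\varphi(l)$ and $w(-l)=\mathcal A\varphi(l)$. Both formulas give $w(0)=1$. Set $r(j)=(w(j)-w(j+1))/b$.

Then $r(0)=0$, $|w|\le3$ and $|r|\lesssim1$. Both $w$ and $r$ vanish for $|j|\ge3h$, so we may regard them as functions on $\mathbb Z_n$. At most $5h$ values of $w$ are nonzero. Hence
$$\langle w,g_0\rangle\ge\sigma_*(1-15h/n)\ge\sigma_*/2 .$$
For $l\ge1$, we have
$$w(l)-r(l)=\mathcal A\mathcal B\varphi(l)=w(-l)-(1-b\delta^2)r(-l),\tag{16}$$
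$$|r(l)+r(-l)|=\frac{2-b-b\delta^2}{b^2}\,|\partial_+\partial_-\varphi(l)|\lesssim\frac1{(bh)^2}.\tag{17}$$

*The part $\Gamma$.* For $1\le l<3h$, denote by $\Gamma_l(i)$ the coordinate of the pair $\{i,i+l\}$. Define
$$\Gamma_l(-l)=\frac{w(-l)-r(-l)}\delta,\qquad \Gamma_l(i)=\Gamma_l(-l)+b\delta\,r(-l)\quad(-l<i\le0),$$
and $\Gamma_l(1)=\Gamma_l(0)+b\delta\,r(l)$. Interpolate linearly between $i=1$ and $i=n-l$, where $\Gamma_l(n-l)=\Gamma_l(-l)$. All other pairs get the value zero. Then $\|W\|\lesssim\sqrt{nh}/\delta$.

*The residual.* By construction and (16), $w(j)-\delta\Gamma_{\{0,j\}}=r(j)$ for every $j\ne0$. So the $z_j$ coordinate of $E$ is $w(j)-br(j)-w(j+1)=0$. Its $\{i,i+l\}$ coordinate is
$$\Gamma_l(i)-\Gamma_l(i+1)+b\delta\big[r(l)\mathbf 1_{i=0}+r(-l)\mathbf 1_{i=-l}\big].$$
This vanishes for $-l\le i\le0$, and otherwise equals $b\delta(r(l)+r(-l))/(n-l-1)$. By (17), $\|E\|\lesssim\delta/(b\sqrt{nh^3})$. Substituting into (15) proves the lemma. ∎

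### C.2 Proof of Theorem 2

Let $M=\min\{\gamma_0Ln,\sqrt{\kappa/n}\}$. If $M<128$, the claim follows from Proposition 1(b). Otherwise, use (13) with
$$\nu=\mu,\qquad b_0=\frac{\gamma_0L}4,\qquad h=\min\Big\{\frac n{32},\frac1{\sqrt{b_0\gamma_0\mu n}}\Big\},\qquad \delta^2=b_0\gamma_0\mu nh^2\le1 .$$
Then $b_0h\ge M/128\ge1$, so Lemma 2 applies for all $\gamma\in[\gamma_0,1/L]$. Its bound is nondecreasing in $\gamma$. At $\gamma_0$, both terms in the parentheses equal $\sqrt{\mu/(\gamma_0b_0h)}$. Thus $\|X\|^2\gtrsim M\gamma_0\sigma_*^2/\mu$. Finally, (3) with $x_0=0$ gives $\|x_T\|\ge(1-e^{-1})\|X\|$. ∎

### C.3 Proof of Corollary 1

Let $D=\max\{\|x_0-x_*\|,\sigma_*/\mu\}$, and apply Theorem 1 with
$$\gamma=\min\Big\{\frac1L,\ \frac{\log(e\mu DnT/\sigma_*)}{\mu nT}\Big\}.$$
The noise term is $\tilde{\mathcal O}(\mathcal R_T)$. The initial term is at most $2e^{-2nT/\kappa}\|x_0-x_*\|^2+2\sigma_*^2/(\mu nT)^2$, and $\sigma_*^2/(\mu nT)^2\le\mathcal R_T$.

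For the converse, take the problem of Theorem 2 with $\gamma_0=1/(\mu nT)$. Add a coordinate $u$, add $\frac\mu2u^2$ to every loss, and start from $u=\sigma_*/\mu$. Theorem 2 covers $\gamma\ge\gamma_0$. For $\gamma<\gamma_0$, the new coordinate alone contributes at least $\sigma_*^2/(16\mu^2)\ge\mathcal R_T/16$. ∎

### C.4 Proof of Theorem 4

Use (13) with $\nu=0$ and $\delta^2=4n/\kappa$. All losses are constant along $v=(\delta\mathbf 1,\mathbf 1)$, and we restrict them to $v^\perp$.

Given $x\in v^\perp$, add a multiple of $v$ to make $\sum_jz_j=0$. This preserves the losses and does not decrease the norm. For the resulting point $(z,c)$,
$$\sum_i\sum_{j\ne i}(z_j-\delta c_{ij})^2=\frac n2\|z\|^2+2\sum_{i<j}\Big(\delta c_{ij}-\frac{z_i+z_j}2\Big)^2\ge\|z\|^2+\delta^2\|c\|^2 .$$
Here we used $2(s-t)^2\ge s^2-2t^2$ and $\sum_{i<j}(z_i+z_j)^2=(n-2)\|z\|^2$. So $f$ is strongly convex on $v^\perp$ with constant $L\delta^2/(4n)=\mu$.

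Each matrix $I-\gamma H_i$ is nonexpansive, and it preserves the norm of $x$ only if $H_ix=0$. The $H_i$ have no common null vector in $v^\perp$. Hence an epoch is a strict contraction there, and SO converges to its unique cycle. Lemma 2 with $h=n/32$ gives
$$\|X\|^2\gtrsim\sigma_*^2\gamma^2b^2n^4/\delta^2\asymp(\gamma Ln)^2\gamma^2\kappa n\sigma_*^2 .\qquad∎$$

## D Proof of Theorem 3

Let $J$ be a large integer, $m=2^J$ and $\beta=(256J)^{-1/3}$. Only $m$ of the losses will carry noise. We first prescribe a trajectory for each cyclic order of these $m$ losses. We then construct one convex cone that supports all the trajectories. Finally, we turn the cone into smooth losses.

### D.1 Trajectories

Fix a cyclic order $o$ of $\{1,\dots,m\}$. Let $i^-$ be the predecessor of $i$, and define $Z$ by $Ze_i=e_{i^-}$. On $\mathbf 1^\perp$, the normal matrix $I-Z$ has eigenvalues $t=1-\zeta$, where $\zeta^m=1$ and $\zeta\ne1$. They satisfy $\operatorname{Re}t=|t|^2/2$ and $4/m\le|t|\le2$.

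Write $[\varphi(t)]$ for the matrix equal to $\varphi(I-Z)$ on $\mathbf 1^\perp$ and to zero on $\mathbf 1$. With $\lambda_r=2^{1-r}$, define the real matrices
$$A_0=\Big[\frac\beta{|t|}\Big],\qquad K=\Big[\frac{\beta t}{|t|}\Big],\qquad A_r=\Big[\frac{J^{-1/2}}{\lambda_r+t}\Big]\quad(1\le r\le J).$$
Let $u_i=e_i-\mathbf 1/m$. In $(\mathbb R^m)^{J+1}$, put
$$\xi_i=(u_i,J^{-1/2}u_i,\dots,J^{-1/2}u_i),\qquad x_i^o=(A_0e_i,\dots,A_Je_i),$$
$$G_i^o=x_{i^-}^o+\xi_i-x_i^o=(u_i-Ke_i,\ \lambda_1A_1e_i,\dots,\lambda_JA_Je_i).$$
The vectors $\xi_i$ do not depend on $o$, sum to zero, and satisfy $\|\xi_i\|^2\le2$. The number $w=\langle G_i^o,x_i^o\rangle$ depends on neither $i$ nor $o$, and
$$w\ge\frac1m\sum_t\frac\beta{|t|}\Big(1-\frac{\beta|t|}2\Big)\gtrsim\beta J\asymp J^{2/3}.\tag{18}$$

**Lemma 3.** *For large $J$, there are numbers $\tau_i(o,o')$, bounded in absolute value by a polynomial in $m$, such that*
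$$\langle G_i^o,x_k^{o'}-x_i^o\rangle\le\tau_i(o,o')-\tfrac\beta8\mathbf 1_{k\ne i}.$$
*Moreover, $\tau_i(o,o)=0$, and $\sum_i\tau_i(o,o')\le-1/(1024J)$ if $o\ne o'$.*

**Proof.** Primed matrices refer to $o'$. Write $\|y\|_\circ^2=\langle y,A_0'y\rangle$ and $v=e_k-e_i$. If $k\ne i$, then $\|v\|_\circ^2\ge\beta$. We use four estimates.

1. The matrix $A_0'$ is symmetric with constant diagonal, so $\langle u_i,A_0'v\rangle=-\frac12\|v\|_\circ^2$.

2. We have $|\langle K'e_i,A_0'v\rangle|\le\frac1{16}\|v\|_\circ^2$. To see this for $k\neq i$, let $l\in[1,m/2]$ be the cyclic distance between $i$ and $k$ in $o'$. Diagonalization gives
$$|\langle K'e_i,A_0'v\rangle|\le\frac{\beta^2}m\sum_t\frac{|1-\zeta^l|}{|t|},\qquad \|v\|_\circ^2=\frac\beta m\sum_t\frac{|1-\zeta^l|^2}{|t|}.$$
The first sum is $\lesssim m\log(1+l)$, since $|1-\zeta^l|\le\min\{2,l|t|\}$. The second is $\gtrsim m\log(1+l)$. Indeed, $|t|\le2\pi j/m$ for $\zeta=e^{2\pi\mathrm ij/m}$, and $\sin^2(\pi jl/m)$ has mean at least $1/4$ on any $\lceil m/l\rceil$ consecutive integers $j$. The estimate follows because $\beta\to0$.

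3. Young's inequality gives $-\langle(K-K')e_i,A_0'v\rangle\le\frac14\|v\|_\circ^2+\|(K-K')e_i\|_\circ^2$.

4. For $r\ge1$, all columns of $A_r$ and $A_r'$ have the same norm. Hence
$$\langle A_re_i,A_r'e_k-A_re_i\rangle=-\tfrac12\|A_re_i-A_r'e_k\|^2\le-\tfrac14\|(A_r-A_r')e_i\|^2+\tfrac12\|A_r'v\|^2 .$$
Also $\sum_r\lambda_r/|\lambda_r+t|^2\le\sum_r\lambda_r/(\lambda_r^2+|t|^2)\lesssim1/|t|$. Since $\beta J\to\infty$, this gives $\sum_r\frac{\lambda_r}2\|A_r'v\|^2\le\frac1{16}\|v\|_\circ^2$.

The coefficients of $\|v\|_\circ^2$ add up to $-1/8$. So the first claim holds with
$$\tau_i=\langle u_i-Ke_i,(A_0'-A_0)e_i\rangle+\|(K-K')e_i\|_\circ^2-\sum_{r=1}^J\frac{\lambda_r}4\|(A_r-A_r')e_i\|^2.\tag{19}$$
This is polynomially bounded in $m$ and vanishes for $o=o'$.

We now sum (19) over $i$. Let $p(t,t')$ be the squared modulus of the inner product between the unit eigenvectors of $I-Z$ and $I-Z'$ for $t$ and $t'$. The matrix $p$ is doubly stochastic. The first terms of (19) sum to
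$$-\frac{\beta^2}2\sum_{t,t'}p(t,t')\Big(\frac{|t|}{|t'|}-1\Big)\le-\frac{\beta^2}2\sum_{t,t'}p(t,t')\log\frac{|t|}{|t'|}=0 .$$
The second terms sum to
$$\beta^3\sum_{t,t'}\frac{p(t,t')}{|t'|}\Big|\frac t{|t|}-\frac{t'}{|t'|}\Big|^2\le4\beta^3\Sigma,\qquad \Sigma:=\sum_{t,t'}\frac{p(t,t')\,|t-t'|^2}{|t'|(|t|+|t'|)^2}.$$
Here we used the elementary inequality $\big|t/|t|-t'/|t'|\big|\le2|t-t'|/(|t|+|t'|)$.

The subtracted terms sum to
$$\frac1{4J}\sum_{t,t'}p(t,t')\sum_r\frac{\lambda_r|t-t'|^2}{|\lambda_r+t|^2|\lambda_r+t'|^2}\ge\frac\Sigma{32J},$$
where we kept one index $r$ with $|t'|/2\le\lambda_r\le|t'|$. Thus $\sum_i\tau_i\le-\Sigma/(64J)$. Finally, $\Sigma\ge\|Z-Z'\|_F^2/32\ge1/16$ when $o\ne o'$. ∎

### D.2 A cone supporting all trajectories

Lemma 3 gives supporting inequalities only on average over $i$. To make them hold individually, we add coordinates that record the order. Coordinates that record the sample play a similar role in generalization lower bounds, such as those of Amir et al. (2021).

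Let $\mathcal O$ be the set of cyclic orders. Define $\psi_i^o\in\mathbb R^{\mathcal O}$ by
$$\psi_i^o(o')=\frac1m\sum_j\tau_j(o,o')-\tau_i(o,o').$$
Then $\psi_i^o(o)=0$ and $\sum_i\psi_i^o=0$. So there are unique vectors $d_i^o$ with $d_{i^-}^o-d_i^o=\psi_i^o$ and $\sum_id_i^o=0$. All these vectors have norm at most $m^{O(1)}\sqrt{m!}$. With $R=m!$, put
$$\tilde x_i^o=(x_i^o,\ Re_o+d_i^o/R),\qquad \tilde G_i^o=(G_i^o,\ \psi_i^o/R).$$
Then $\tilde G_i^o=\tilde x_{i^-}^o+(\xi_i,0)-\tilde x_i^o$. For large $J$ and $(k,o')\ne(i,o)$, Lemma 3 gives
$$\langle\tilde G_i^o,\tilde x_k^{o'}-\tilde x_i^o\rangle\le\frac1m\sum_j\tau_j(o,o')-\frac\beta8\mathbf 1_{k\ne i}+\frac{m^{O(1)}}{m!}<0.\tag{20}$$
Similarly, $w_i^o:=\langle\tilde G_i^o,\tilde x_i^o\rangle\ge w/2$. By relabeling symmetry, $\mathcal W=\sum_iw_i^o$ does not depend on $o$.

Let $\eta=e^{-m^2}$, and append one more coordinate:
$$p_i^o=(\tilde x_i^o,\,1/\eta),\qquad N_i^o=(\tilde G_i^o,\,-\eta w_i^o),\qquad \hat\xi_i=(\xi_i,0,0).$$
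Let $\mathcal K$ be the convex cone generated by all the $p_i^o$. By (20), $N_i^o$ lies in the polar cone, and it is orthogonal to $p_i^o$. Therefore
$$\operatorname{Proj}_{\mathcal K}(\theta p_i^o+sN_i^o)=\theta p_i^o\qquad\text{for all }\theta,s\ge0.\tag{21}$$

### D.3 Smooth losses

Choose $L=8m^4$, $\mu=\eta^2\mathcal W$, any integer $n\ge L/\mu$, and $\gamma=1/n$. For large $J$, we have $\eta^2\le\mu\le1$. Set $\hat\xi_i=0$ for $i>m$, and define
$$f_i(x)=\frac\mu2\|x\|^2+\frac{L-\mu}2\operatorname{dist}^2(x,\mathcal K)-n\langle\hat\xi_i,x\rangle .$$
Assumption 1 holds, with $x_*=0$, $\kappa\le n$, $\sigma_*^2\le2mn$ and $\ell\asymp J$.

By a union bound, with probability at least $1/2$ any two of the indices $1,\dots,m$ are at cyclic distance at least $n/(4m^2)$ in $\pi$. Fix such a $\pi$, let $o$ be the induced cyclic order, and drop the superscript $o$. Below, $O_m(\cdot)$ hides factors $e^{O(m\log m)}$, which are negligible compared with $1/\eta$.

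Start at $p_1+N_1$, immediately after the step with index $1$, and follow $n$ consecutive steps of the cyclic order. By (21), a step with index $j$ maps
$$\theta p_i+sN_i\ \longmapsto\ (1-\mu/n)\theta p_i+(1-L/n)sN_i+\hat\xi_j .$$
By the time the next nonzero $\hat\xi$ is added, $s$ has fallen from $1$ to at most $e^{-L/(4m^2)}=\eta^2$. We also have the exact identity
$$p_{i^-}+\hat\xi_i=(1+\eta^2w_i)p_i+N_i-\eta^2w_i(\tilde x_i,0).$$
Since $\|p_{i^-}-p_i\|=O_m(1)$, it follows for $|\theta-1|=O_m(\eta^2)$ and $0\le s\le\eta^2$ that
$$\theta p_{i^-}+sN_{i^-}+\hat\xi_i=(\theta+\eta^2w_i)p_i+N_i+O_m(\eta^2).$$

Discard this error each time to obtain a reference trajectory. The steps are nonexpansive, so the true trajectory stays within $O_m(\eta^2)$ of it. Along the reference trajectory, $|\theta-1|=O_m(\eta^2)$. After $n$ steps,
$$\theta=1-\mu+\eta^2\mathcal W+O_m(\eta^4)=1+O_m(\eta^4).$$
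Hence these $n$ steps move $p_1+N_1$ by only $O_m(\eta^2)$.

Their composition is a contraction with factor at most $e^{-\mu}$. Its fixed point is therefore within $O_m(\eta^2/\mu)=O_m(1)$ of $p_1+N_1$. So the whole limit cycle is within $O_m(1)$ of the reference trajectory, whose last coordinate is $1/\eta+O_m(\eta)$. In particular, $\|X(\pi)\|\ge1/(2\eta)$ for large $J$. Using (18), we conclude that
$$\sigma_{\rm Cycle}^2\ge\frac{n\mu}{8\eta^2}=\frac{n\mathcal W}8\ge\frac w{32}\,\sigma_*^2\gtrsim\ell^{2/3}\sigma_*^2 .\qquad∎$$
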